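\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openpb}[theorem]{Open Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Kernel representations with measurable coefficients]{Fractional gradient bilinear forms with measurable coefficients: kernels, rigidity and the sharp ellipticity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all bounded measurable matrix fields $A$ for which the form $\int AD^su\cdot D^sv$, built on the Riesz fractional gradient, has a symmetric interaction kernel, and we compute the kernel. This removes the Dini condition from a theorem of Dipierro, Sportelli and Valdinoci, together with the assumption that a kernel exists.

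We then characterize the matrices for which two questions of Shieh and Spector, on truncations and on positive kernels, have an affirmative answer. The symmetric part of such a matrix must be divergence free; in particular, a scalar coefficient must be constant.

Finally, we find the optimal two-sided bounds for the kernel of a symmetric divergence free matrix, and hence the largest ellipticity ratio that guarantees its nonnegativity. This ratio is strictly smaller than the one for constant matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The energy $\int A\nabla u\cdot\nabla u$ of a uniformly elliptic matrix field does not increase when $u$ is truncated, and much of the classical theory with measurable coefficients rests on this fact. We study what happens when $\nabla$ is replaced by the Riesz fractional gradient. For $s\in(0,1)$, we set
\[
n:=N+s,\qquad H(z):=\frac{z}{|z|^{n+1}},\qquad D^su(z):=d\int_{\R^N}(u(z)-u(x))H(z-x)\,dx,
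\]
and we use the constants
\[
d:=\frac{2^s\Gamma(\frac{N+s+1}2)}{\pi^{N/2}\Gamma(\frac{1-s}2)},\qquad
c_{N,s}:=\frac{2^{2s}s\,\Gamma(\frac{N+2s}2)}{\pi^{N/2}\Gamma(1-s)}.
\]
The operator $D^s$ has Fourier symbol $i\xi|\xi|^{s-1}$; see \cite{SS18,CS19,Sil20} for background.

Throughout the paper $A:\R^N\to\R^{N\times N}$ is bounded and measurable, $S:=(A+A^T)/2$, and
\[
\B_A(u,v):=\int_{\R^N}AD^su\cdot D^sv\,dz.
\]
A \emph{kernel} of $\B_A$ is a measurable function $k(x,y)=k(y,x)$ such that
\begin{equation}\label{rep}
\B_A(u,v)=\iint_{\R^{2N}}(u(x)-u(y))(v(x)-v(y))\,k(x,y)\,dx\,dy
\end{equation}
for all $u,v\in C_c^\infty(\R^N)$, the integral being absolutely convergent. Shieh and Spector asked the following \cite[Open Problems 1.9 and 1.10]{SS18}.

\begin{openpb}\label{OP}
Suppose that, for some $0<\lambda_A\le\Lambda_A$,
\begin{equation}\label{ell}
\lambda_A|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda_A|\xi|^2\quad\text{for all }x,\xi\in\R^N.
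\end{equation}
\begin{enumerate}
\item[(a)] With $T(t):=\min\{\max\{t,0\},1\}$, is $\B_A(T(u),T(u))\le\B_A(u,u)$ for all $u\in H^s(\R^N)$?
\item[(b)] Does $\B_A$ have a nonnegative kernel which is comparable to $|x-y|^{-N-\alpha}$ for $|x-y|\le1$ and at most $C|x-y|^{-N-\eta}$ for $|x-y|>1$, with some $\alpha\in(0,2)$ and $\eta>0$?
\end{enumerate}
\end{openpb}

Integral expressions for the kernel were proposed by Lo and Rodrigues \cite{LR}, who also discussed a counterexample to (b), and by D'Elia and Gulian \cite{DG}. Constant matrices were treated by Carbotti \cite{Car} and by Dipierro, Sportelli and Valdinoci \cite{DSV1}. By \cite[Theorem 1.2]{DSV1}, if $A$ is constant and symmetric, then $\B_A$ has the kernel
\begin{equation}\label{const}
\frac{c_{N,s}}{4s|x-y|^{N+2s}}\big((N+2s)Ae\cdot e-\tr A\big),\qquad e:=\frac{y-x}{|y-x|},
\end{equation}
so that (b) amounts to the trace condition $(N+2s)\lambda_{\min}(A)>\tr A$.

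The closest work to ours is \cite{DSV2}, on variable matrices. Its pointwise results assume a local Dini condition, which is stronger than $C^{0,s}_{\rm loc}$ regularity. Under this condition, it identifies the kernel whenever one exists, relates its decay to the divergence of $A$, and shows that (a) and (b) can fail. Here we assume no regularity, and we determine exactly when a kernel exists and when (a) and (b) hold.

\subsection{Existence of the kernel}
We write $(\dv A)_i:=\sum_j\partial_jA_{ij}$ in the sense of distributions. The fractional divergence of $A$ is the $\R^N$-valued distribution
\[
\langle\dv^sA,u\rangle:=-\int_{\R^N}AD^su\,dz.
\]
For symmetric $A$ and $x\ne y$, we also define
\begin{equation}\label{rA}
\begin{split}
r_A(x,y):=-\frac{d^2}2\int_{\R^N}\Big[&A(z)H(z-x)\cdot\big(H(z-y)-H(x-y)\big)\\
&-A(z)H(z-y)\cdot H(y-x)\Big]\,dz.
\end{split}
\end{equation}
This integral converges absolutely (see Lemma~\ref{master}).

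\begin{theorem}\label{EXIST}
Let $V:=\dv^sS$. The form $\B_A$ has a kernel if and only if $\dv(A-A^T)=0$, $V\in L^1_{\rm loc}(\R^N,\R^N)$ and
\begin{equation}\label{weight}
\int_{\R^N}\frac{|V(y)|+|V(y)\cdot y|}{(1+|y|)^{N+s+1}}\,dy<+\infty.
\end{equation}
In this case the kernel is given, almost everywhere, by
\begin{equation}\label{kform}
k_A(x,y)=r_S(x,y)-\frac d2\big(V(x)-V(y)\big)\cdot H(x-y).
\end{equation}
\end{theorem}

Under the Dini condition, $V(x)=d\,{\rm PV}\!\int S(z)H(z-x)\,dz$, and \eqref{kform} becomes the principal value formula of \cite[Theorem 1.4]{DSV2}. In that setting a similar splitting appears in \cite[Proposition 7.1]{DSV2}. The Dini condition is neither necessary nor sufficient for a kernel to exist: in Section~\ref{examples} we exhibit a discontinuous elliptic matrix with a kernel and a smooth one without.

\subsection{One-sided decay and divergence free matrices}
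Our next result strengthens \cite[Theorem 1.9]{DSV2}. It needs no continuity, and it replaces the pointwise decay of $|k_A|$ by an averaged condition on the negative part $k_A^-:=\max\{-k_A,0\}$.

\begin{theorem}\label{DECAY}
Let $A$ be symmetric. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\dv A=0$.
\item[(ii)] $\B_A$ has a kernel, and $|k_A(x,y)|\le C|x-y|^{-N-2s}$ for some $C$.
\item[(iii)] $\B_A$ has a kernel, and, for almost every $x$,
\[
\liminf_{R\to+\infty}R^s\int_{\{R<|y-x|<2R\}}k_A^-(x,y)\,dy=0.
\]
\end{enumerate}
\end{theorem}

In particular, nonnegativity of the kernel already forces $\dv A=0$.

\subsection{A characterization of positivity}
For $a>0$ and $|\beta|<1$, let
\[
I_a(\beta):=\int_0^1\frac{\sigma^{a-1}\,d\sigma}{(1-\sigma^2\beta^2)^{(n+1)/2}}.
\]
Given $e\in\mathbb S^{N-1}$, we define two positive integrable functions of $z\in\R^N$ by
\begin{equation}\label{munu}
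\mu_e:=\frac{(n+1)I_{n+2}(\beta)}{q^{n+1}},\qquad \nu_e:=\frac{I_n(\beta)}{2q^n},\qquad\text{where } q:=1+|z|^2,\quad\beta:=\frac{2z\cdot e}q.
\end{equation}
For $x\ne y$, we write $\bar x:=(x+y)/2$, $\ell:=|x-y|/2$, $e:=(y-x)/|y-x|$ and
\begin{equation}\label{Theta}
\Theta_A(x,y):=(N+2s)\frac{\int A(\bar x+\ell z)e\cdot e\,\mu_e(z)\,dz}{\int\mu_e(z)\,dz}-\frac{\int\tr A(\bar x+\ell z)\,\nu_e(z)\,dz}{\int\nu_e(z)\,dz}.
\end{equation}
The function $\Theta_A=\Theta_S$ is bounded and symmetric. It is also continuous, since similarities act continuously on $L^1$.

\begin{theorem}\label{CHAR}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\B_A(T(u),T(u))\le\B_A(u,u)$ for all $u\in H^s(\R^N)$.
\item[(ii)] $\B_S$ has a nonnegative kernel.
\item[(iii)] $\dv S=0$ and $\Theta_A\ge0$.
\end{enumerate}
Moreover, under \eqref{ell}, Open Problem~\ref{OP}(b) has an affirmative answer if and only if
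\begin{equation}\label{condb}
\dv A=\dv A^T=0,\qquad\Theta_A\ge0\qquad\text{and}\qquad\inf_{0<|x-y|\le1}\Theta_A(x,y)>0.
\end{equation}
\end{theorem}

For instance, if $A=a(x)I$ satisfies \eqref{ell}, then each of (a) and (b) holds if and only if $a$ is constant. This covers all matrices in dimension one. Thus the instability found in \cite[Theorem 1.10]{DSV2} for one sequence of perturbations occurs for every nonconstant scalar perturbation, in every dimension.

\subsection{The sharp ellipticity threshold}
In dimension $N\ge2$ there are many symmetric divergence free matrices, and it is natural to ask which ellipticity constants make $\Theta_A$ nonnegative. For $r>0$, let
\[
F(r):=\int_\R\frac{(1-t^2)\,dt}{\big((1+r^2+t^2)^2-4t^2\big)^{(n+1)/2}},
\]
and set
\[
M:=\frac{c_{N,s}}{2^{N+2s+1}s\,d^2},\qquad\delta_{N,s}:=\frac1M\int_{\R^{N-1}}F^-(|z'|)\,dz'.
\]

\begin{theorem}\label{SHARP}
Let $N\ge2$. Then $0<\delta_{N,s}<1$. If $A$ is symmetric, divergence free and satisfies \eqref{ell}, then, for all $x\ne y$,
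\begin{align*}
\Theta_A(x,y)&\ge2s\lambda_A-(N-1+\delta_{N,s})(\Lambda_A-\lambda_A),\\
\Theta_A(x,y)&\le2s\Lambda_A+(N-1+\delta_{N,s})(\Lambda_A-\lambda_A).
\end{align*}
For any given $\lambda_A\le\Lambda_A$ and $x\ne y$, each bound is attained by such a matrix.
\end{theorem}

\begin{corollary}\label{THRESH}
Let $N\ge2$ and
\[
\kappa_{N,s}:=1+\frac{2s}{N-1+\delta_{N,s}}\in\left(1+\frac{2s}N,\;1+\frac{2s}{N-1}\right).
\]
Let $A$ be symmetric and satisfy \eqref{ell}.
\begin{enumerate}
\item[(i)] If $\Lambda_A/\lambda_A\le\kappa_{N,s}$, then (a) holds if and only if $\dv A=0$.
\item[(ii)] If $\Lambda_A/\lambda_A<\kappa_{N,s}$, then (b) holds if and only if $\dv A=0$.
\end{enumerate}
Both ranges are optimal. For every $\kappa>\kappa_{N,s}$, (a) and (b) fail for some smooth symmetric divergence free $A$ with $I\le A\le\kappa I$. For $\kappa=\kappa_{N,s}$, (b) fails for a measurable one.
\end{corollary}

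If $\kappa<1+\frac{2s}{N-1}$, every constant matrix between $I$ and $\kappa I$ satisfies the strict trace condition. Hence the integral inequality in Theorem~\ref{CHAR} cannot be replaced by any condition imposed on the values $A(x)$ one at a time.

Lo and Rodrigues \cite{LR} conjectured that positive two-sided kernel bounds single out small bounded perturbations of multiples of the fractional Laplacian. Corollary~\ref{THRESH} gives the exact amount of smallness that suffices in the divergence free class. On the other hand, smallness of the oscillation of $A$ is not necessary.

\begin{proposition}\label{LARGE}
Let $N\ge2$ and $L>1$. There is a smooth symmetric matrix $A$ satisfying \eqref{ell}, equal to $I$ in $B_1$ and to $LI$ outside a larger ball, such that $\B_A$ has a kernel comparable to $|x-y|^{-N-2s}$ for all $x\neq y$.
\end{proposition}

\subsection{Organization of the paper}
Section~\ref{prelim} contains the preliminary results. Theorems~\ref{EXIST} and~\ref{DECAY} are proved in Section~\ref{secexist}. In Section~\ref{secchar} we compute the kernel of a divergence free matrix and deduce Theorem~\ref{CHAR}. Section~\ref{secsharp} is devoted to Theorem~\ref{SHARP} and Corollary~\ref{THRESH}, and Section~\ref{seclarge} to Proposition~\ref{LARGE}.

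\section{Preliminary results}\label{prelim}

We fix a radial function $\chi\in C_c^\infty(B_2,[0,1])$ with $\chi=1$ in $B_1$. For $\e>0$, let
\[
H_\e(z):=\frac z{(|z|^2+\e^2)^{(n+1)/2}},\qquad D^s_\e u:=-d\,H_\e*u.
\]
The function $H_\e$ is odd, bounded and integrable. Moreover, $|H_\e|\le|z|^{-n}$ and $|\nabla H_\e|\le C|z|^{-n-1}$ uniformly in $\e$. Since $\|u-u(\cdot-h)\|_{L^p}\le2\min\{1,|h|\}\|u\|_{W^{1,p}}$, Minkowski's inequality and dominated convergence give, for $p\in\{1,2\}$ and $u\in W^{1,p}(\R^N)$,
\begin{equation}\label{conv}
\|D^s_\e u\|_{L^p}\le C\|u\|_{W^{1,p}}\qquad\text{and}\qquad D^s_\e u\to D^su\ \text{ in }L^p.
\end{equation}
In particular, $V=\dv^sA$ is a continuous functional on $W^{1,1}(\R^N)$. For a vector field $G$ we write $\langle V,G\rangle:=\sum_i\langle V_i,G_i\rangle$. By density,
\begin{equation}\label{null}
\int_{\R^N}A:\nabla X\,dz=0\quad\text{if }\dv A=0\text{ and }X\in W^{1,1}(\R^N,\R^N),
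\end{equation}
where $A:\nabla X:=\sum_{i,j}A_{ij}\partial_jX_i$.

\begin{lemma}\label{divs}
We have $\dv A=0$ if and only if $\dv^sA=0$. If, in addition, $A$ is antisymmetric, then $\B_A=0$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R^N)$. The function $w:=(-\Delta)^{(1-s)/2}u$ belongs to $W^{1,1}$ and satisfies $D^sw=\nabla u$. Thus $\dv^sA=0$ implies $\int A\nabla u=0$.

Conversely, $D^su=\nabla(\Phi*u)$ with $\Phi(z):=\frac d{n-1}|z|^{1-n}$. Let $u_R:=(\chi(\cdot/R)\Phi)*u\in C_c^\infty(\R^N)$. As $\|\nabla((1-\chi(\cdot/R))\Phi)\|_{L^1}=CR^{-s}$, we have $\nabla u_R\to D^su$ in $L^1$ and in $L^2$. Hence $\dv A=0$ implies $\int AD^su=0$. If $A$ is also antisymmetric, then $\int A\nabla u_R\cdot\nabla v_R=\int A:\nabla(u_R\nabla v_R)=0$, and we let $R\to+\infty$.
\end{proof}

The antisymmetric statement was obtained in \cite[Theorem 1.4]{DSV1} for smooth compactly supported matrices. The next lemma is the source of rigidity.

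\begin{lemma}\label{rigid}
Suppose that $\B_A(u,v)\le0$ for all nonnegative $u,v\in C_c^\infty(\R^N)$ with disjoint supports. Then $\dv A=0$.
\end{lemma}

\begin{proof}
Fix $0\le u\in C_c^\infty(\R^N)$ and $e\in\mathbb S^{N-1}$, and let $v(z):=\chi(8(z-e))$. By symmetry, $D^sv(0)=d\int vH$ is a positive multiple of $e$. For large $R$, the supports of $u$ and $v(\cdot/R)$ are disjoint, so
\[
0\ge R^s\B_A(u,v(\cdot/R))=\int_{\R^N}A(z)D^su(z)\cdot(D^sv)(z/R)\,dz.
\]
Since $D^su\in L^1$ and $D^sv$ is bounded and continuous, the right hand side tends to $-\langle\dv^sA,u\rangle\cdot D^sv(0)$. As $e$ is arbitrary, $\langle\dv^sA,u\rangle=0$. Every test function is a difference of nonnegative ones, so Lemma~\ref{divs} concludes the proof.
\end{proof}

We now abbreviate $\delta u:=u(x)-u(y)$. For $u,v\in C_c^\infty(\R^N)$, let
\begin{equation}\label{G}
G_{u,v}(x):=d\int_{\R^N}\delta u\,\delta v\,H(x-y)\,dy=\big(uD^sv+vD^su-D^s(uv)\big)(x).
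\end{equation}
This is the remainder in the fractional Leibniz rule of \cite{CS19}. It is smooth and belongs to $W^{1,1}$.

\begin{lemma}\label{master}
Let $A$ be symmetric and $V:=\dv^sA$. Then \eqref{rA} converges absolutely, $r_A$ is symmetric, and
\begin{equation}\label{rbound}
|r_A(x,y)|\le C\|A\|_{L^\infty}|x-y|^{-N-2s}.
\end{equation}
Moreover, for all $u,v\in C_c^\infty(\R^N)$,
\begin{equation}\label{mid}
\B_A(u,v)=\iint\delta u\,\delta v\,r_A\,dx\,dy-\langle V,G_{u,v}\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Define $r_\e$ and $G_\e$ by \eqref{rA} and \eqref{G}, with $H_\e$ and $D^s_\e$ in place of $H$ and $D^s$. The integrand defining $r_\e$ is symmetric in $x,y$. With $h:=|x-y|$, it is bounded by a multiple of
\[
\|A\|_{L^\infty}\big(h^{-n-1}|z-x|^{1-n}+h^{-2n}\big)\quad\text{in }B_{h/2}(x),
\]
by the analogous quantity in $B_{h/2}(y)$, and by a multiple of $\|A\|_{L^\infty}h^{-n}(|z-x|^{-n}+|z-y|^{-n})$ elsewhere. Hence $r_\e\to r_A$ pointwise, and \eqref{rbound} holds for $r_A$ and, uniformly, for $r_\e$.

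As in \cite[Lemma 3.2]{DSV2}, consider
\[
k_\e(x,y):=-\frac{d^2}2\int A(z)H_\e(z-x)\cdot H_\e(z-y)\,dz.
\]
This function is symmetric, $\int|k_\e|\,dy$ is bounded, and $\int k_\e\,dy=0$. By Fubini's theorem,
\[
\int AD^s_\e u\cdot D^s_\e v=-2\iint u(x)v(y)k_\e=\iint\delta u\,\delta v\,k_\e.
\]
Setting $V_\e(x):=d\int A(z)H_\e(z-x)\,dz$, we have $k_\e=r_\e-\frac d2(V_\e(x)-V_\e(y))\cdot H_\e(x-y)$. Therefore
\[
\int AD^s_\e u\cdot D^s_\e v=\iint\delta u\,\delta v\,r_\e-\int V_\e\cdot G_\e.
\]
By \eqref{conv}, applied also to first derivatives, $G_\e\to G_{u,v}$ in $W^{1,1}$. Since $\int V_\e w=-\int AD^s_\e w$ for $w\in L^1$, another use of \eqref{conv} gives $\int V_\e\cdot G_\e\to\langle V,G_{u,v}\rangle$. The other two terms converge by \eqref{conv} and \eqref{rbound}.
\end{proof}

\section{Proof of Theorems \ref{EXIST} and \ref{DECAY}}\label{secexist}

\begin{proof}[Proof of Theorem~\ref{EXIST}]
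If $\B_A$ has a kernel, it is a symmetric form. Then $\B_{A-A^T}=0$, and $\dv(A-A^T)=0$ by Lemma~\ref{rigid}. Conversely, this condition gives $\B_A=\B_S$ by Lemma~\ref{divs}. We may thus assume that $A$ is symmetric.

\emph{Sufficiency.} Let $V\in L^1_{\rm loc}$ satisfy \eqref{weight}, and let $u,v$ be supported in $B_L$. The integral
\[
\int|\delta u\,\delta v|\,|V(x)\cdot H(x-y)|\,dy
\]
is at most $C|V(x)|$ if $|x|\le2L$. If $|x|>2L$, only $y\in B_L$ contributes, and it is at most $C(|V(x)|+|V(x)\cdot x|)|x|^{-n-1}$. It is therefore integrable in $x$. Since $\chi(\cdot/R)G_{u,v}\to G_{u,v}$ in $W^{1,1}$, we obtain
\[
\langle V,G_{u,v}\rangle=\int V\cdot G_{u,v}=\frac d2\iint\delta u\,\delta v\,(V(x)-V(y))\cdot H(x-y).
\]
By \eqref{mid}, the function in \eqref{kform} is a kernel.

\emph{Necessity.} Let $k$ be a kernel and $g:=k-r_A$. If $K_1$ is compact and $K_2$ is closed and disjoint from $K_1$, then $g\in L^1(K_1\times K_2)$. To see this, take $u=v$ equal to $1$ on $K_1$ and to $0$ on $K_2$ in \eqref{rep}, and use \eqref{rbound}. For $u,v$ with disjoint supports, \eqref{mid} gives
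\begin{equation}\label{disj}
2\iint u(x)v(y)g(x,y)\,dx\,dy=\langle V,uD^sv\rangle+\langle V,vD^su\rangle.
\end{equation}

Fix $x_0$ and let $v_i(z):=\chi(8(z-x_0-e_i))$, where $e_1,\dots,e_N$ is the standard basis. Then $D^sv_i(x_0)$ is a positive multiple of $e_i$. Hence the smooth fields $D^sv_i$ are linearly independent in a small ball $U$ centered at $x_0$. For $u\in C_c^\infty(U)$,
\[
\langle V,v_iD^su\rangle=-d\int u(x)\,\langle V,v_iH(\cdot-x)\rangle\,dx,
\]
and the last pairing is a bounded function of $x\in U$. By \eqref{disj}, each distribution $V\cdot D^sv_i$ belongs to $L^1(U)$. Thus $V\in L^1_{\rm loc}(\R^N,\R^N)$.

Now \eqref{disj} can be written as
\[
\iint u(x)v(y)\Big[2g(x,y)+d\,(V(x)-V(y))\cdot H(x-y)\Big]dx\,dy=0.
\]
Since $u,v$ are arbitrary test functions with disjoint supports, \eqref{kform} follows. Finally, both $g$ and $V(x)\cdot H(x-y)$ are integrable on $\{|x|\le1,\ |y|\ge2\}$, so
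\[
\int_{\{|y|\ge2\}}\frac1{|y|^{n+1}}\int_{B_1}|V(y)\cdot(y-x)|\,dx\,dy<+\infty.
\]
By equivalence of norms on affine functions of $x$, the inner integral is at least $c(|V(y)\cdot y|+|V(y)|)$. This proves \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DECAY}]
If (i) holds, then $V=0$ by Lemma~\ref{divs}. So $r_A$ is a kernel, and (ii) follows from \eqref{rbound}. Clearly (ii) implies (iii).

Assume (iii), and let $v\in C_c^\infty(\{1<|w|<2\},[0,1])$. By scaling in the definition of $V$,
\[
\left|\int V(y)\cdot H(y-x)\,v\Big(\frac{y-x}R\Big)dy\right|=R^{-n}\left|\Big\langle V,(vH)\Big(\frac{\cdot-x}R\Big)\Big\rangle\right|\le CR^{-2s}.
\]
By \eqref{kform} and \eqref{rbound}, for almost every $x$ and all such $v$,
\[
R^s\int k_A(x,y)\,v\Big(\frac{y-x}R\Big)dy=\frac d2\,V(x)\cdot\int vH+O(R^{-s}).
\]
Hence (iii) gives $V(x)\cdot\int vH\ge0$. The vector $\int vH$ can point in any direction, so $V(x)=0$. Lemma~\ref{divs} yields (i).
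\end{proof}

\subsection{Two examples}\label{examples}
For $A:=(1+\mathbf 1_{B_1})I$, the functions $V_\e$ in the proof of Lemma~\ref{master} satisfy
\[
|V_\e(x)|\le d\int\frac{|A(z)-A(x)|}{|z-x|^n}\,dz\le C\big||x|-1\big|^{-s}.
\]
The same bound holds for $V$, so this discontinuous matrix has a kernel.

Next, let $\varphi:=\chi(2\,\cdot)$, $\Gamma_j:=j^{(n+1)/s}$, $\varphi_j(x):=\varphi(x)\cos(\Gamma_jx_1)$, and
\[
A(x):=\Big(2+\sum_{j\ge1}\varphi_j(x-4je_1)\Big)I.
\]
This matrix is smooth and $I\le A\le3I$. By Plancherel's identity (compare \cite[Section 2]{DSV2}), $\Gamma_j^{-s}D^s\varphi_j+e_1\varphi\sin(\Gamma_jx_1)\to0$ in $L^2$. In the ball $B_1(4je_1)$, the other bumps contribute a uniformly bounded amount to $V$. Thus $\|V\|_{L^1(B_1(4je_1))}\ge cj^{n+1}-C$. So \eqref{weight} fails, and $\B_A$ has no kernel.

\section{Proof of Theorem \ref{CHAR}}\label{secchar}

We begin with some properties of the functions in \eqref{munu}. Let $\xi:=\sqrt{1-\beta^2}=|z-e||z+e|/q$. Integrating the derivative of $\sigma^a(1-\sigma^2\beta^2)^{(1-n)/2}$ for $a=n$ and $a=n+2$, we find
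\begin{equation}\label{ibp}
nI_n-\beta^2I_{n+2}=\xi^{1-n}=(n+2)I_{n+2}-3\beta^2I_{n+4}.
\end{equation}
In particular $I_{n+2}\le I_n\le\xi^{1-n}/(n-1)$, whence
\begin{equation}\label{intb}
\mu_e+\nu_e\le Cq^{-n}\big(1+|z-e|^{1-n}+|z+e|^{1-n}\big)\in L^1(\R^N).
\end{equation}

We fix $e$, omit it from the notation, and write $z=z'+te$ with $z'\perp e$, and $\tau:=t^2$. We regard $\mu$, $\nu$ and
\[
\omega:=(|z-e||z+e|)^{-n-1}=(q^2-4\tau)^{-(n+1)/2}
\]
as functions of the independent variables $(q,\tau)$. The binomial series gives $\omega=\sum_{j\ge0}\omega_j$, where $\omega_j$ is a positive multiple of $\tau^jq^{-n-1-2j}$. Writing $m=m_j:=n+2j+2$, we have
\begin{equation}\label{series}
(j+1)\omega_{j+1}=\frac{2\tau}{q^2}(m-1)\omega_j,\qquad\mu=\sum_j\frac{n+1}m\,\omega_j,\qquad\nu=\sum_j\frac q{2(m-2)}\,\omega_j.
\end{equation}

\begin{proposition}\label{AVG}
If $A$ is symmetric and divergence free, then $\B_A$ has the kernel
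\begin{equation}\label{avg}
k_A(x,y)=\frac{c_{N,s}}{4s}\,\frac{\Theta_A(x,y)}{|x-y|^{N+2s}}.
\end{equation}
Moreover, if $N\ge2$, then $\int\nu=M$ and $\int\mu=(N+2s)M$.
\end{proposition}

\begin{proof}
If $N=1$, then $A$ is constant and \eqref{avg} is \eqref{const}. Let $N\ge2$, so that $n>2$. We know that $r_A$ is a kernel, and we claim that
\begin{equation}\label{claim}
r_A(-e,e)=\frac{d^2}2\int(\mu\,Ae\cdot e-\nu\tr A)\,dz.
\end{equation}
Since $r_A(x,y)=\ell^{-N-2s}r_{A(\bar x+\ell\,\cdot)}(-e,e)$, this suffices: comparison with \eqref{const} for constant matrices determines $\int\mu$ and $\int\nu$, and then \eqref{avg} follows.

Consider
\[
K:=\omega\,(e\otimes e-z\otimes z),\qquad W:=-\nu z-\frac{t\mu}{n+1}\,e.
\]
Termwise differentiation in \eqref{series} shows that
\[
2\partial_q\nu=-\omega,\qquad\partial_\tau\nu+\frac{\partial_q\mu}{n+1}=0,\qquad\frac{\mu+2\tau\partial_\tau\mu}{n+1}=\omega-\mu.
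\]
These are, respectively, the identities for the coefficients of $z\otimes z$, $z\otimes e+e\otimes z$ and $e\otimes e$ in
\begin{equation}\label{gauge}
K+\tfrac12(\nabla W+\nabla W^T)=\mu\,e\otimes e-\nu I\qquad\text{in }\R^N\setminus\{\pm e\}.
\end{equation}

If $g\in C_c^\infty(0,+\infty)$ and $a\in\R^N$, then $g(|z-a|)(z-a)$ is the gradient of a test function. Hence
\begin{equation}\label{flux}
\int g(|z-a|)\,A(z)(z-a)\,dz=0.
\end{equation}
Let $\zeta_\e(z):=1-\chi((z-e)/\e)-\chi((z+e)/\e)$. By \eqref{flux} and a cutoff at infinity, $\int\zeta_\e AH(z\pm e)\,dz=O(\e^N)$. Thus \eqref{rA} gives
\[
r_A(-e,e)=\frac{d^2}2\lim_{\e\searrow0}\int\zeta_\e\,A:K\,dz.
\]
At infinity $|W|+|\nabla W|=O(|z|^{1-2n})$, so $\zeta_\e W\in W^{1,1}$. By \eqref{null} and \eqref{gauge}, the claim reduces to
\begin{equation}\label{bdry}
\lim_{\e\searrow0}\int AW\cdot\nabla\zeta_\e\,dz=0.
\end{equation}
Since $1-\sigma^2\le1-\sigma^2\beta^2$ and $n>2$,
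\[
0\le I_n-I_{n+2}\le\xi^{2-n}\int_0^1\frac{d\sigma}{\sqrt{1-\sigma^2}}.
\]
Together with \eqref{ibp}, this shows that both $I_n$ and $I_{n+2}$ equal $\xi^{1-n}/(n-1)+O(\xi^{2-n})$ as $\xi\to0$. Consequently, near $\pm e$,
\[
W(z)=\mp\frac{2^{-n}}{n-1}|z\mp e|^{1-n}e+O(|z\mp e|^{2-n}).
\]
The leading term does not contribute to \eqref{bdry}, by \eqref{flux}. The remainder contributes $O(\e^{N+1-n})=O(\e^{1-s})$. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CHAR}]
Assume (i). We use the standard test functions for the Markov property, as in \cite[Lemma 6.1]{DSV2}. Let $u,v\in C_c^\infty(\R^N,[0,1])$ have disjoint supports. For $\e>0$ we have $T(u-\e v)=u$, and so $2\e\B_S(u,v)\le\e^2\B_S(v,v)$. Thus $\B_S(u,v)\le0$, and $\dv S=0$ by Lemma~\ref{rigid}. By Proposition~\ref{AVG}, $\B_S$ has a continuous kernel, with $\iint u(x)v(y)k_S\ge0$ for all such $u,v$. This gives (ii).

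Theorem~\ref{DECAY} and Proposition~\ref{AVG} show that (ii) implies (iii). If (iii) holds, then $0\le k_S\le C|x-y|^{-N-2s}$, so \eqref{rep} for $\B_S$ extends to $H^s(\R^N)$ by density. Since $T$ is $1$-Lipschitz and $T(0)=0$, we obtain (i).

Now assume \eqref{ell}. If \eqref{condb} holds, then $\B_A=\B_S$ by Lemma~\ref{divs}, and \eqref{avg} gives (b) with $\alpha=\eta=2s$. Conversely, assume (b). Theorem~\ref{EXIST} and the first part of the proof give $\dv A=\dv A^T=0$ and $\Theta_A\ge0$. By \eqref{avg} and continuity, $\Theta_A(x,y)$ is comparable to $|x-y|^{2s-\alpha}$ for $0<|x-y|\le1$. As $\Theta_A$ is bounded, $\alpha\le2s$. At a Lebesgue point $x$ of $A$, \eqref{Theta} gives
\[
\lim_{r\searrow0}\Theta_A(x,x+re)=(N+2s)A(x)e\cdot e-\tr A(x).
\]
This is at least $2s\lambda_A$ when $e$ is an eigenvector for the largest eigenvalue of $S(x)$. Hence $\alpha=2s$, and \eqref{condb} follows.
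\end{proof}

\section{Proof of Theorem \ref{SHARP} and Corollary \ref{THRESH}}\label{secsharp}

In this section $N\ge2$, so that $n>2$. Let $f:=\mu-\nu$ and $I':=I-e\otimes e$. By Proposition~\ref{AVG}, for symmetric divergence free $A$,
\begin{equation}\label{MTheta}
M\,\Theta_A(-e,e)=\int A:(f\,e\otimes e-\nu I')\,dz.
\end{equation}
Optimizing this integrand pointwise would ignore the constraint $\dv A=0$. By \eqref{null}, however, we may add a symmetric gradient to the matrix that multiplies $A$. This is the duality familiar from the theory of Michell trusses \cite{BGS}. We will choose the gradient so that the sign of the coefficient of $e\otimes e$ is constant along lines parallel to $e$. The pointwise optimizer is then divergence free.

By \eqref{series},
\begin{equation}\label{fser}
f(q,\tau)=\sum_{j\ge0}\frac{q_j-q}{2(m-2)}\,\omega_j,\qquad q_j:=2(n+1)\frac{m-2}m.
\end{equation}
The sequence $q_j$ is increasing, and $3<q_0=\frac{2n(n+1)}{n+2}<2n$. Taking the $e\otimes e$ component of \eqref{gauge} and integrating in $t$, we see that
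\begin{equation}\label{Ff}
F(r)=\int_\R f(1+r^2+t^2,t^2)\,dt.
\end{equation}

\subsection{Monotonicity properties of $f$}

\begin{lemma}\label{sphere}
If $q\ge q_0$, then $\tau\mapsto f(q,\tau)/\tau$ is nondecreasing in $(0,q-1]$.
\end{lemma}

\begin{proof}
Let $y_j:=\omega_j(q-q_j)^+/(2(m-2))$. By \eqref{fser} and $q\ge q_0$,
\[
\tau^2\partial_\tau(f/\tau)=\sum_j(j-1)\frac{q_j-q}{2(m-2)}\,\omega_j\ge-\sum_j(j-1)y_j.
\]
It suffices to show that $\sum_j(j-1)y_j\le0$. Set $\gamma:=(2n+1)/(n+1)^2<1$, and note that $\beta^2=4\tau/q^2\le4(q-1)/q^2$. We claim that
\begin{equation}\label{ratio}
\beta^2(q-q_{j+1})^+\le\gamma\,(q-q_j)^+.
\end{equation}
If $q\ge2n+2$, this holds because $\beta^2\le\gamma$. Otherwise, let $\theta:=q/(2n+2)$, so that $\theta\beta^2\le\frac2{n+1}(1-\frac1q)\le\gamma$. Then
\[
\frac{\theta(q-q_j)-(q-q_{j+1})}{2n+2}=\theta^2-\frac{2(m-1)}m\,\theta+\frac m{m+2}>0,
\]
since $(m-1)^2(m+2)<m^3$. This proves \eqref{ratio}.

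The inequality $\frac\gamma2(n+1+\frac2{n+2})\le1$ is equivalent to $n^2\ge n$. Using it with \eqref{series} and \eqref{ratio}, we get
\[
(j+1)y_{j+1}\le\frac\gamma2\,\frac{(m-1)(m-2)}m\,y_j=\frac\gamma2\Big(n-1+2j+\frac2m\Big)y_j\le\big(1+\gamma(j-1)\big)y_j.
\]
Summing over $j\ge0$ yields $(1-\gamma)\sum_j(j-1)y_j\le0$.
\end{proof}

We next restrict $f$ to the line $|z'|^2=b-1$, setting $\phi_b(q):=f(q,q-b)$ for $q\ge b$. On this line,
\begin{equation}\label{betab}
\beta^2=\frac{4\tau}{(b+\tau)^2}\le\frac1b.
\end{equation}

\begin{lemma}\label{line}
Let $2\le b<2n$. Then $\phi_b'<0$ in $[b,2n]$, and $\phi_b\le0$ in $[2n,+\infty)$.
\end{lemma}

\begin{proof}
By \eqref{series}, $-2q^2\phi_b'=-2q^2(\partial_qf+\partial_\tau f)=\sum_j\omega_jE_m(q)$, where
\[
E_m(q):=-q^2+\frac{2(n+2)(m-1)}m\,q-\frac{4(n+1)(m-1)}{m+2}.
\]
Since $m\ge n+2>4$,
\[
E_m(2)=4\Big(\frac{3(n+1)}{m+2}-\frac{n+2}m\Big)>0,\qquad E_m(2n)-E_m(2)=4(n-1)\Big(1-\frac{n+2}m\Big)\ge0.
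\]
By concavity $E_m>0$ in $[2,2n]$, which proves the first claim. From \eqref{ibp}, $I_{n+4}\le I_{n+2}$ and $\beta^2\le1/2$, we obtain
\begin{equation}\label{Iratio}
nI_n\ge(n+2-2\beta^2)I_{n+2}\ge(n+1)I_{n+2}.
\end{equation}
That is, $\mu\le2n\nu/q$, which proves the second claim.
\end{proof}

\begin{lemma}\label{zero}
We have $F(\sqrt{q_0-1})<0$, and there is $b\in(\frac{3n-2}2,q_0)$ with $F(\sqrt{b-1})=0$.
\end{lemma}

\begin{proof}
If $b=q_0$, then $\phi_b(b)=f(q_0,0)=0$. Hence $F(\sqrt{q_0-1})<0$ by Lemma~\ref{line} and \eqref{Ff}.

Now take $b=\frac{3n-2}2$, so that $n<b<q_0$. Along the line $q=b+t^2$, a direct computation gives
\[
\frac d{dt}\left(\frac{t\,(q^2-4t^2)^{(1-n)/2}}q\right)=\omega\left[b-t^2\Big(2n-1-\frac{4n}q+\frac{8b}{q^2}\Big)\right].
\]
Since $\frac{4n}q-\frac{8b}{q^2}\le\frac{n^2}{2b}<\frac n2=2n-1-b$, the right hand side is smaller than $b\,\omega(1-t^2)$ for $t\ne0$. Integrating over $\R$, we find $F(\sqrt{b-1})>0$. The conclusion follows by continuity.
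\end{proof}

\subsection{An auxiliary radial function}
We fix $b$ as in Lemma~\ref{zero}, and write $\rho:=\sqrt{b-1}$ and $\phi:=\phi_b$. For $t>0$, we define
\begin{equation}\label{psi}
\psi(b+t^2):=\frac1t\int_0^t\phi(b+\sigma^2)\,d\sigma=-\frac1t\int_t^{+\infty}\phi(b+\sigma^2)\,d\sigma.
\end{equation}
The two expressions agree because $F(\rho)=0$. For $q\le b$ we set $\psi(q):=\phi(b)=f(b,0)>0$. The function $\psi$ is Lipschitz continuous, and
\begin{equation}\label{ode}
\psi+2(q-b)\psi'=\phi\qquad\text{for }q>b.
\end{equation}
As $\phi=O(q^{-n})$, we have $\psi=O(q^{-n})$ and $\psi'=O(q^{-n-1})$ at infinity.

\begin{lemma}\label{psibound}
The function $\psi$ is nonincreasing, and $0\le\psi(q)\le q^{-n}/(2n)$ for all $q\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{line}, there is $q_\star>b$ such that $\phi$ is nonnegative and decreasing in $[b,q_\star]$, and nonpositive afterwards. The first expression in \eqref{psi} gives $\psi\ge\phi\ge0$ in $[b,q_\star]$. The second gives $\psi\ge0\ge\phi$ in $[q_\star,+\infty)$. So $\psi\ge0$, and $\psi'\le0$ by \eqref{ode}.

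For the upper bound, let $\vartheta:=q_0/b-1$. Then $0<\vartheta\le\frac12$, because $b>\frac{3n-2}2$ and the inequality $q_0\le\frac34(3n-2)$ is equivalent to $(n+6)(n-2)\ge0$. Set
\[
p:=\max\left\{\frac1{2n-1},\ \frac{1-2\vartheta}{2n-3}\right\}.
\]
We have $\psi(b)=\vartheta b^{-n}/(2n)$ and $np\le\max\{\frac23,2-4\vartheta\}$. Hence, for $q\le(1+p)b$,
\[
2nq^n\psi(q)\le\vartheta\exp(np)\le\max\left\{\frac{\exp(2/3)}2,\ \frac{\exp(1)}4\right\}<1.
\]

It remains to consider $q=b+t^2$ with $t^2\ge pb$. By \eqref{betab}, on this line $\beta^2\le1/n$, so $\xi^{1-n}\le(1+\frac1{n-1})^{(n-1)/2}\le\exp(1/2)$. Then \eqref{ibp} and \eqref{Iratio} give
\[
\Big(1-\frac1{n(n+1)}\Big)nI_n\le\exp(1/2),\qquad\text{whence}\qquad nI_n\le\tfrac65\exp(1/2)<2.
\]
Thus $\nu\le q^{-n}/n$ on the line. Also $\mu\ge q_0\nu/q$, by termwise comparison in \eqref{series}. It follows that $-\phi\le q^{-n-1}(t^2-\vartheta b)^+/n$, and therefore
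\[
\frac d{dt}\left[t\Big(\frac{q^{-n}}{2n}-\psi(q)\Big)\right]\le\frac{q^{-n-1}}{2n}\Big(b-(2n-1)t^2+2(t^2-\vartheta b)^+\Big).
\]
By the choice of $p$, the right hand side is nonpositive for $t^2\ge pb$. The expression in square brackets tends to $0$ as $t\to+\infty$, so it is nonnegative in this range.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{SHARP}]
Lemma~\ref{zero} gives $\delta_{N,s}>0$. By \eqref{Ff} and $f^-<\nu$, we have $M\delta_{N,s}<\int\nu=M$.

By translation and scaling, we may take $x=-e$ and $y=e$. The field $X:=\psi(q)(z'-te)$ belongs to $W^{1,1}$, and its symmetric gradient is
\[
\psi\,(I'-e\otimes e)+2\psi'\,(z'\otimes z'-\tau\,e\otimes e).
\]
By \eqref{null} and \eqref{MTheta},
\begin{equation}\label{PQ}
M\,\Theta_A(-e,e)=\int\big(P\,Ae\cdot e-A:Q\big)\,dz,
\end{equation}
where
\[
P:=f-\psi-2\tau\psi',\qquad Q:=(\nu-\psi)I'-2\psi'\,z'\otimes z'.
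\]
Since $\nu\ge q^{-n}/(2n)$, Lemma~\ref{psibound} shows that $Q$ is positive semidefinite. Note also that $Qe=0$. We claim that, almost everywhere,
\begin{equation}\label{sign}
P\ge0\ \text{ in }\{|z'|<\rho\}\qquad\text{and}\qquad P\le0\ \text{ in }\{|z'|>\rho\}.
\end{equation}

If $q<b$, then $|z'|<\rho$. All terms in \eqref{fser} are then nonnegative, so $P\ge f(q,0)-f(b,0)$. This is nonnegative, because $f(q,0)=q^{-n-1}(q_0-q)/(2n)$ decreases for $q\le q_0$.

If $q>b$, then $|z'|<\rho$ is equivalent to $\tau>q-b$, and $P(q,q-b)=0$ by \eqref{ode}. When $q\le q_0$, the function $P$ is nondecreasing in $\tau$, by \eqref{fser} and $\psi'\le0$. When $q>q_0$, the function $P/\tau=f/\tau-\psi/\tau-2\psi'$ is nondecreasing in $\tau$, by Lemma~\ref{sphere} and $\psi\ge0$. This proves \eqref{sign}.

Since $\psi+2\tau\psi'$ is the derivative of $t\psi(q)$ along lines parallel to $e$, \eqref{Ff} gives $\int_\R P\,dt=F(|z'|)$. Hence $\int P^-=M\delta_{N,s}$ by \eqref{sign}. Choosing $A=e\otimes e$ and $A=I'$ in \eqref{PQ}, we also find
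\[
\int P^+=(N-1+2s+\delta_{N,s})M,\qquad\int\tr Q=(N-1)M.
\]
By \eqref{ell}, the integrand in \eqref{PQ} lies between
\[
\lambda_AP^+-\Lambda_A(P^-+\tr Q)\qquad\text{and}\qquad\Lambda_AP^+-\lambda_A(P^-+\tr Q).
\]
Integration gives the two bounds. By \eqref{sign}, they are attained, respectively, by
\begin{equation}\label{extr}
\Lambda_AI-(\Lambda_A-\lambda_A)\mathbf 1_{\{|z'|<\rho\}}\,e\otimes e\qquad\text{and}\qquad\lambda_AI+(\Lambda_A-\lambda_A)\mathbf 1_{\{|z'|<\rho\}}\,e\otimes e.
\end{equation}
These matrices are divergence free, as their only nonconstant entry is the $e\otimes e$ one, and it does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{THRESH}]
The lower bound in Theorem~\ref{SHARP} is nonnegative exactly when $\Lambda_A/\lambda_A\le\kappa_{N,s}$, and positive exactly when the inequality is strict. So (i) and (ii) follow from Theorem~\ref{CHAR}.

Let $A$ be the first matrix in \eqref{extr}, with $\lambda_A=1$ and $\Lambda_A=\kappa$. If $\kappa=\kappa_{N,s}$, then $\Theta_{A(2\,\cdot)}(-e/2,e/2)=0$, so $A(2\,\cdot)$ violates \eqref{condb}. If $\kappa>\kappa_{N,s}$, then $\Theta_A(-e,e)<0$. By dominated convergence, this persists for mollifications of $A$ at small scales, which are still symmetric, divergence free and between $I$ and $\kappa I$.
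\end{proof}

\section{Proof of Proposition \ref{LARGE}}\label{seclarge}

Let $g\in C^\infty(\R)$ satisfy $0\le g'\le1$, with $g=0$ on $(-\infty,0]$ and $g=\log L$ near $+\infty$. Let $\gamma:=(1-s)/2$ and $\e\in(0,\gamma)$. With $r=|z|$, we define
\[
a(r):=\exp\big(g(\e\log r)\big),\qquad A(z):=a(r)I+\frac{ra'(r)}{N-1}\Big(I-\frac{z\otimes z}{r^2}\Big).
\]
The two summands have divergence $a'(r)z/r$ and $-a'(r)z/r$, so $\dv A=0$. Moreover, $A$ is smooth, $aI\le A\le(1+\e)aI$, $1\le a\le L$, and $A$ takes the required values in $B_1$ and near infinity.

Given $x\ne y$, let $z_0:=-\bar x/\ell$, $r_0:=\ell(1+|z_0|)$ and $E(z):=(1+|z|)(1+|z-z_0|^{-1})$. Then
\[
\frac1{E(z)}\le\frac{|\bar x+\ell z|}{r_0}=\frac{|z-z_0|}{1+|z_0|}\le E(z).
\]
Since $\log a$ is an $\e$-Lipschitz function of $\log r$, we have, in operator norm,
\[
\left|\frac{A(\bar x+\ell z)}{a(r_0)}-I\right|\le(1+\e)E^\e-1\le C\e E^\gamma.
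\]
By \eqref{intb} and $n-1+\gamma<N$, the integral $\int(\mu_e+\nu_e)E^\gamma\,dz$ is bounded uniformly in $z_0$ and $e$. As $\Theta_I=2s$, we conclude that $\Theta_A(x,y)\ge a(r_0)(2s-C\e)$, with $C$ depending only on $N$ and $s$. For small $\e$ this gives $\Theta_A\ge s$, and Proposition~\ref{AVG} completes the proof.\qed

\end{document}
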